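\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\RR}{\textsf{RR}}
\newcommand{\Sin}{S_{\rm in}}
\newcommand{\Sout}{S_{\rm out}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator*{\argmin}{argmin}

\title{Optimality of Random Reshuffling\\ Among All Incremental Gradient Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random reshuffling (\RR) is the usual way to run stochastic gradient descent on an
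average of $N$ functions on $\R^d$ with $L$-Lipschitz gradients. We ask whether another
order of the components, or another step size rule, can do better. For $d\ge N$ and high
accuracy, the worst-case answer is no. We construct problems on which \emph{every} sequence
$x^{t+1}=x^t-\eta_t\nabla f_{i_t}(x^t)$ with $\eta_t\in[0,1/L]$ is slow, even if the
indices and step sizes are chosen with complete knowledge of the problem. After the
equivalent of $K$ epochs, with $K$ large, the error is at least of order $(NK^2)^{-1}$ for
strongly convex problems, $(NK^2)^{-1/3}$ for convex problems and for the squared gradient
norm of nonconvex problems, and $(NK^2)^{-1/(6\theta-2)}$ under the
Kurdyka-{\L}ojasiewicz (KL) inequality with exponent $\theta\in[\frac12,1)$. \RR{} attains
these rates, the first up to a logarithm. In particular, the iterate rates proved by Li,
Milzarek, and Qiu under the KL inequality are optimal. Earlier lower bounds for arbitrary
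orders assumed a constant step size and were smaller by at least a factor $N$. For the
nonconvex and KL classes we determine the complexity up to absolute constants in every
dimension $d\ge2$. The lower bounds also hold for the incremental proximal point method.
\end{abstract}

\noindent\textbf{Key words.} random reshuffling, incremental gradient methods, lower bounds,
Kurdyka-{\L}ojasiewicz inequality, step size rules

\smallskip
\noindent\textbf{AMS subject classifications.} 90C26, 90C30, 90C60, 90C15

\section{Introduction}
This paper concerns the problem
\begin{equation}\label{eq:problem}
\min_{x\in\R^d}\ f(x)=\frac1N\sum_{i=1}^N f_i(x),\qquad N,d\ge2,
\end{equation}
where each $\nabla f_i$ is Lipschitz continuous with constant $L$. We want to know how fast
\eqref{eq:problem} can be solved by moving along one component gradient at a time.

\subsection{Random Reshuffling and Incremental Gradient Methods}
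Algorithm~\ref{alg} describes the methods that we study. We call any sequence that it can
produce a \emph{run}. Nothing is assumed about how the choices in line 2 are made. They may
be random, they may depend on the past, and they may use full knowledge of
$f_1,\dots,f_N$. One step uses one component gradient, so $T$ steps correspond to $K=T/N$
epochs.

\begin{algorithm}[h]
\caption{A general incremental gradient method}\label{alg}
\begin{algorithmic}[1]
\REQUIRE a starting point $x^0\in\R^d$
\FOR{$t=0,1,2,\dots$}
\STATE pick any index $i_t\in\{1,\dots,N\}$ and any step size $\eta_t\in[0,1/L]$
\STATE $x^{t+1}=x^t-\eta_t\nabla f_{i_t}(x^t)$
\ENDFOR
\end{algorithmic}
\end{algorithm}

Independent uniform indices give the stochastic gradient method (SGD). A fresh uniformly
random permutation in each block of $N$ steps gives \emph{random reshuffling} (\RR).
Algorithm~\ref{alg} also covers cyclic orders, single shuffling, reversed and
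gradient-balanced permutations, importance sampling, and greedy selection. Each of these may
be combined with any schedule or adaptive scalar step size, capped at $1/L$. Larger caps are
treated in Section~\ref{sec:framework}.

\textbf{Motivations.} It is by now well understood that \RR{} improves on SGD. It is less
clear whether \RR{} is itself the right choice. For strongly convex problems its error is of
order $1/(NK^2)$, while the lower bound known for arbitrary permutations is of order
$1/(N^2K^2)$ and assumes a constant step size. This leaves room for better orders and for
better schedules. The question is sharper for nonconvex problems. Li, Milzarek, and
Qiu~\cite{LMQ} proved that under the Kurdyka-{\L}ojasiewicz (KL) inequality with exponent
$\theta\in[\frac12,1)$, and with their best choice of diminishing step sizes, the iterates of
\RR{} approach their limit at the rate
\begin{equation}\label{eq:LMQ}
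\mathcal O\big(K^{-(1-\theta)/(3\theta-1)}\big).
\end{equation}
This is much slower than the rate of gradient descent \cite{AB}. The loss could come from
the analysis, from the step sizes, or from the random order. We show that it comes from none
of these.

\subsection{Main Contributions}
Let $\sigma$ bound the deviations $\|\nabla f_i-\nabla f\|$, and put
\begin{equation}\label{eq:Q}
M:=\min\{N,d\},\qquad
Q(\varepsilon):=\frac{\sigma}{\varepsilon}\,\min\Big\{\sqrt M,\ \frac{\sigma}{\varepsilon}\Big\}.
\end{equation}
For each class in the table below we construct a problem on which every run needs at least
the stated number of steps, up to an absolute constant. Here $\Delta$ bounds the initial gap
and $D$ bounds the initial distance to a minimizer. The constant $\nu$ is that of the KL
inequality, and $\mu$ is the modulus of strong convexity.

\begin{center}
\renewcommand{\arraystretch}{1.3}
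\begin{tabular}{lllll}
\hline
class & target & scale $\varepsilon$ & steps needed & \\ \hline
smooth & $\|\nabla f\|<\varepsilon$ & $\varepsilon$
 & $(L\Delta/\varepsilon^2)\,Q(\varepsilon)$ & Theorem~\ref{thm:smooth}\\
KL, exponent $\theta$ & $f-f^*<\delta$ & $\nu\delta^\theta$
 & $(L\delta/\varepsilon^2)\,Q(\varepsilon)$ & Theorem~\ref{thm:KL}\\
strongly convex & $f-f^*<\delta$ & $\sqrt{L\delta}$
 & $(L/\mu)\,Q(\varepsilon)$ & Theorem~\ref{thm:sc}\\
convex & $f-f^*<\delta$ & $\sqrt{L\delta}$
 & $(LD^2/\delta)\,Q(\varepsilon)$ & Corollary~\ref{cor:convex}\\ \hline
\end{tabular}
\end{center}

These bounds have three consequences.
\begin{enumerate}
\item If $d\ge N$ and $\varepsilon\le\sigma/\sqrt N$, then \RR{} attains all four bounds, up
to a logarithm in the strongly convex case. In this regime \RR{} is minimax optimal among all
instances of Algorithm~\ref{alg}.
\item The rate \eqref{eq:LMQ} is optimal for every $\theta\in[\frac12,1)$. On one fixed
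problem, no run beats it, even along a subsequence (Corollary~\ref{cor:KL}).
\item The first two rows are tight up to absolute constants for all $N$ and $d$
(Theorem~\ref{thm:upper}). Compared with the guarantee for \RR, an ideal choice of indices
and step sizes saves a factor $\sqrt{N/d}$ at high accuracy when $d<N$, and no more.
\end{enumerate}

The proofs of the lower bounds use no probability. The components differ only by linear
terms, whose slopes point to the vertices of a simplex. A short sequence of steps cannot make
these slopes cancel, so a run that moves quickly must leave a thin tube. The objective allows
progress inside the tube and pushes the run backwards outside it.

\subsection{Connections to Previous Works}

$\bullet$ \textbf{Upper bounds for random reshuffling.}
G\"urb\"uzbalaban, Ozdaglar, and Parrilo~\cite{GOP} showed that \RR{} is asymptotically
faster than SGD on strongly convex problems. Nonasymptotic bounds, and their dependence on
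$N$, were developed in \cite{NJN,MKR,AYS,NTP}. Liu~\cite{Liu} recently showed that \RR{}
dominates SGD on smooth convex problems; the extended version of that work also has lower
bounds for these two sampling schemes. The KL theory of \RR{} begins with \cite{LMQ}, and
nonasymptotic rates under a {\L}ojasiewicz condition appear in \cite{JLMQ}. Our upper bounds
for $d\ge N$ are known in substance, and we include a short proof for completeness.

\smallskip
$\bullet$ \textbf{Lower bounds and better orders.}
For \RR{} with a constant step size on strongly convex problems, Safran and Shamir~\cite{SS}
proved the bound $\Omega(1/(NK)^2+1/(NK^3))$. Rajput, Gupta, and Papailiopoulos~\cite{RGP}
proved $\Omega(1/(NK^2))$. Cha, Lee, and Yun~\cite{CLY} obtained the right dependence on
$L/\mu$ and treated averaged iterates and convex problems.

The results closest to ours concern arbitrary permutations, again with a constant step size.
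Rajput, Lee, and Papailiopoulos~\cite{RLP} asked whether random permutations are optimal and
proved $\Omega(1/(N^3K^2))$. This was raised to $\Omega(1/(N^2K^2))$ in \cite{CLY}. The latter
bound matches the gradient balancing method of Lu, Guo, and De Sa~\cite{GraB} if its herding
constant is regarded as fixed. Theorem~\ref{thm:sc} gives $\Omega(M/(N^2K^2))$. It closes the
gap to \RR{} when $d\ge N$, and it needs neither permutations nor a constant step size. We
know of no earlier lower bound that is tight in $N$ for arbitrary orders and step sizes.

When $M\ge\sigma^2/\varepsilon^2$, Theorem~\ref{thm:smooth} has the order $\varepsilon^{-4}$
known for SGD \cite{DS} and for stochastic oracles \cite{ACD}. Oracle arguments cannot give
the branch with $\sqrt M$, because variance reduction \cite{JZ} beats it.

Two ingredients of our examples have precedents. The piecewise quadratics of \cite{RGP} turn
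fluctuations into a drift through a change of curvature. Many separate directions for the
noise are used in \cite{RLP,DS}. The deterministic estimate in Lemma~\ref{lem:mass} and the
gates built on it are, as far as we know, new.

\section{Preliminaries and Assumptions}
Norms are Euclidean. A function is \emph{$L$-smooth} if its gradient is $L$-Lipschitz. We
write $f^*=\inf f$. The letters $c,c_0,c_1,C$ denote positive absolute constants, and $c$ may
differ between statements. From \eqref{eq:Q},
\begin{equation}\label{eq:Qscale}
k^{-2}Q(\varepsilon)\le Q(k\varepsilon)\le k^{-1}Q(\varepsilon)\qquad\text{for all }k\ge1.
\end{equation}

\subsection{The Kurdyka-{\L}ojasiewicz Inequality}
The analysis in \cite{LMQ} uses the local inequality
$\|\nabla f(x)\|\ge\nu|f(x)-f(\bar x)|^\theta$ near a limit point $\bar x$. Complexity bounds
need a uniform version.

\begin{definition}
Let $\theta\in[\frac12,1)$ and $\nu,\Delta>0$. We say that $f$ satisfies
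$\mathrm{KL}(\theta,\nu,\Delta)$ if
\[
\|\nabla f(x)\|\ge\nu\,\min\{f(x)-f^*,\Delta\}^{\theta}\qquad\text{for all }x\in\R^d.
\]
\end{definition}

This implies the local inequality with exponent $\theta$ at every point. A lower bound for
this class is therefore also a lower bound in the setting of \cite{LMQ}.

\subsection{Assumptions}
\begin{assumption}\label{ass}
The following hold for all $i\in\{1,\dots,N\}$.
\begin{enumerate}
\item[(A.1)] The function $f_i$ is $L$-smooth and bounded below.
\item[(A.2)] $\|\nabla f_i(x)-\nabla f(x)\|\le\sigma$ for all $x\in\R^d$.
\end{enumerate}
\end{assumption}

Throughout, $N,d\ge2$ and $L,\sigma>0$ are fixed. A \emph{problem} consists of components
satisfying Assumption~\ref{ass}, together with a starting point $x^0$. Condition (A.2) is
stronger than the usual variance bounds, so our lower bounds also apply under those.

\section{Complexity Analysis}

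\subsection{Motion Across a Tube}
We write $x=(y,z)\in\R^{d-1}\times\R$. The coordinate $z$ will measure progress, and the
components will differ only in $y$. We call a family of vectors $g_i$
\emph{$(\sigma,M)$-spread} if $\|g_i\|\le\sigma$ and
\begin{equation}\label{eq:spread}
\Big\|\sum_{u=1}^m a_ug_{i_u}\Big\|\ge\frac{\sigma}{3\sqrt m}\sum_{u=1}^m a_u
\end{equation}
for all integers $1\le m\le M/2$, all indices $i_1,\dots,i_m$, and all $a_u\ge0$. Taking
$m=1$ gives $\|g_i\|\ge\sigma/3$.

\begin{lemma}\label{lem:spread}
There are $(\sigma,M)$-spread vectors $g_1,\dots,g_N\in\R^{d-1}$ with $\sum_i g_i=0$.
\end{lemma}

\begin{proof}
The vectors $p_j=e_j-\frac1M(1,\dots,1)\in\R^M$ have sum zero and norm less than $1$. They
span a space of dimension $M-1$, which we embed isometrically in $\R^{d-1}$. Let
$q=\lfloor N/M\rfloor$. Give each $i$ a label $j(i)\in\{1,\dots,M\}$ so that label $j$ is used
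$n_j\in\{q,q+1\}$ times, and set $g_i=\sigma(q/n_{j(i)})\,p_{j(i)}$. Then $\sum_ig_i=0$ and
$\|g_i\|\le\sigma$.

The sum in \eqref{eq:spread} equals $\sigma\sum_js_jp_j$, where $s_j\ge0$, at most $m$ of the
$s_j$ are nonzero, and $s:=\sum_js_j\ge\frac12\sum_ua_u$. Since $m\le M/2$,
\[
\Big\|\sum_js_jp_j\Big\|^2=\sum_js_j^2-\frac{s^2}{M}\ge\frac{s^2}{m}-\frac{s^2}{M}
\ge\frac{s^2}{2m}\ge\frac{1}{8m}\Big(\sum_ua_u\Big)^2.\qedhere
\]
\end{proof}

We call $F:\R^d\to\R$ \emph{admissible} if it is $L$-smooth, $F(y,z)\ge L\|y\|^2/8$, and
\[
\nabla_yF(y,z)=\lambda(y,z)\,y\qquad\text{with}\qquad\lambda(y,z)\in[L/4,L].
\]
All our problems have the form
\begin{equation}\label{eq:components}
f_i(y,z)=F(y,z)+\langle g_i,y\rangle,\qquad x^0=(0,z^0),
\end{equation}
with $F$ admissible and $g_i$ from Lemma~\ref{lem:spread}. Then $f=F$ and
Assumption~\ref{ass} holds. Every run satisfies
\begin{equation}\label{eq:dyn}
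y^{t+1}=(1-\eta_t\lambda_t)\,y^t-\eta_tg_{i_t},\qquad
z^{t+1}=z^t-\eta_t\,\partial_zF(y^t,z^t),
\end{equation}
where $y^0=0$, $\lambda_t\in[L/4,L]$, and $0\le\eta_t\lambda_t\le1$.

Fix a radius $r>0$ with $12Lr\le\sigma$, and let
$m=\min\{\lfloor M/2\rfloor,\lfloor(\sigma/(12Lr))^2\rfloor\}$. Then
\begin{equation}\label{eq:m}
1\le m\le\frac M2,\qquad 12Lr\sqrt m\le\sigma,\qquad
\sqrt m\ge\frac1{17}\min\Big\{\sqrt M,\frac{\sigma}{Lr}\Big\}.
\end{equation}
A time $t$ is \emph{inner} if $\|y^t\|\le r$ and \emph{outer} otherwise. The next two lemmas
use only the recursion for $y$. The first says that a run can return to the tube within $m$
steps only if those steps are short.

\begin{lemma}\label{lem:return}
Every run has the following properties.
\begin{enumerate}
\item[(a)] $\|y^{t+1}-y^t\|\le5\sigma\eta_t$ for all $t$.
\item[(b)] If $s<t\le s+m$ are inner times, then $\sum_{u=s}^{t-1}\eta_u\le12r\sqrt m/\sigma$.
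\end{enumerate}
\end{lemma}

\begin{proof}
From $\|y^{t+1}\|\le(1-\eta_tL/4)\|y^t\|+\eta_t\sigma$ we get $\|y^t\|\le4\sigma/L$ by
induction. Hence $\|y^{t+1}-y^t\|\le\eta_t(L\|y^t\|+\sigma)\le5\sigma\eta_t$, which is (a).

For (b), put $w_u=\prod_{k=u+1}^{t-1}(1-\eta_k\lambda_k)$. Then
$0\le w_{s-1}\le\dots\le w_{t-1}=1$ and
\[
y^t=w_{s-1}y^s-\sum_{u=s}^{t-1}w_u\eta_ug_{i_u}.
\]
The last sum has norm at most $2r$. By \eqref{eq:spread} and \eqref{eq:m},
\begin{equation}\label{eq:weighted}
\sum_{u=s}^{t-1}w_u\eta_u\le\frac{6r\sqrt m}{\sigma}\le\frac1{2L}.
\end{equation}
Since $w_u-w_{u-1}=w_u\eta_u\lambda_u$, telescoping gives
$1-w_{s-1}\le L\sum_uw_u\eta_u\le\frac12$. So every $w_u$ is at least $\frac12$, and (b)
follows from \eqref{eq:weighted}.
\end{proof}

The second lemma is the central estimate. Apart from a small allowance for each block of $m$
steps, step size spent inside the tube must be paid for by step size spent outside it.

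\begin{lemma}\label{lem:mass}
Let $s\le t$, where $t$ is inner. Let $\Sin$ and $\Sout$ be the sums of $\eta_u$ over the
inner and the outer times $u\in\{s,\dots,t-1\}$, respectively. Then
\begin{equation}\label{eq:mass}
\Sin\le30\,\Sout+24\Big\lceil\frac{t-s}{m}\Big\rceil\frac{r\sqrt m}{\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
Call an inner time $u$ \emph{heavy} if $\eta_u>12r/\sigma$, and \emph{light} otherwise.

Let $u\in\{s,\dots,t-1\}$ be heavy. By \eqref{eq:dyn}, $\|y^{u+1}\|\ge\eta_u\sigma/3-r$, and so
\[
\|y^{u+1}\|-r>\eta_u\sigma/6 .
\]
Let $u'\le t$ be the first inner time after $u$. The times $u+1,\dots,u'-1$ are outer, and
their steps move $y$ by more than $\eta_u\sigma/6$. By Lemma~\ref{lem:return}(a), their step
sizes sum to at least $\eta_u/30$. Different heavy times give disjoint sets of outer times.
Thus the heavy times contribute at most $30\,\Sout$ to $\Sin$.

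Now split $\{s,\dots,t-1\}$ into $\lceil(t-s)/m\rceil$ blocks of at most $m$ consecutive
times. In a block that contains inner times, let $p$ be the first and $q$ the last. By
Lemma~\ref{lem:return}(b), the times $p,\dots,q-1$ contribute at most $12r\sqrt m/\sigma$. If
$q$ is light, it contributes at most $12r/\sigma$. So the light times of each block
contribute at most $24r\sqrt m/\sigma$.
\end{proof}

\subsection{Gates}
A run makes progress by decreasing $z$. A gate is a slab in which this is possible only
inside the tube.

\begin{definition}
Let $F$ be admissible. An interval $[b,b+\ell]$ is a \emph{gate} with slope $v>0$ and radius
$r>0$ if $8v\le L\ell$, $12Lr\le\sigma$, and, for all $z\in[b,b+\ell]$,
\[
\partial_zF(y,z)\le v\quad\text{for all }y,\qquad\quad
\partial_zF(y,z)\le-60\,v\quad\text{if }\|y\|>r.
\]
\end{definition}

\begin{proposition}\label{prop:gate}
Let $[b,b+\ell]$ be a gate with slope $v$ and radius $r$. Consider a run on
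\eqref{eq:components} with $z^0>b+\ell$ and $z^T<b$. Then $z^u\in[b,b+\ell]$ for at least
\[
c_0\,\frac{L\ell}{v}\,Q(Lr)
\]
times $u<T$, where $c_0=1/3000$.
\end{proposition}

\begin{proof}
Let $t$ be the first time with $z^t<b$, and let $s-1$ be the last time before $t$ with
$z^{s-1}>b+\ell$. Since $F$ is $L$-smooth, the map $z\mapsto z-\eta\,\partial_zF(y,z)$ is
nondecreasing for every $y$ and every $\eta\in[0,1/L]$. Comparing $z^{s-1}$ with $b+\ell$
gives
\[
z^s\ge b+\ell-v/L\ge b+\tfrac78\ell .
\]
Hence $s<t$, and $z^s,\dots,z^{t-1}$ all lie in the gate. The step at time $t-1$ decreases
$z$. Therefore $t-1$ is inner and $z^{t-1}<b+v/L\le b+\ell/8$.

Put $n=t-1-s$ and $k=\lceil n/m\rceil$. We apply Lemma~\ref{lem:mass} between the times $s$
and $t-1$ and obtain
\[
\tfrac34\ell\le z^s-z^{t-1}\le v\,(\Sin-60\,\Sout)\le24\,k\,v\,\frac{r\sqrt m}{\sigma}.
\]
Thus $k\ge\ell\sigma/(32vr\sqrt m)$. Since $\ell/v\ge8/L$, \eqref{eq:m} shows that $k\ge3$.
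Consequently
\[
n>(k-1)m\ge\frac{km}{2}\ge\frac{\ell\sigma\sqrt m}{64\,vr}
\ge\frac1{1088}\,\frac{L\ell}{v}\,Q(Lr).\qedhere
\]
\end{proof}

\subsection{Lower Bounds for Nonconvex Problems and Under the KL Inequality}
We now place many gates one after another. Outside the tube, the objective oscillates in $z$.
These oscillations create no stationary points, because $\nabla_yF$ is large there.

\begin{lemma}\label{lem:chain}
There are absolute constants $A\ge32$ and $c_1>0$ with the following property. Let
$v_1,v_2,\dots$ be positive and summable, with $v_j/2\le v_{j+1}\le v_j$. Put
\[
\ell_j=\frac{Av_j}{L},\qquad z_j=\sum_{i\ge j}\ell_i,\qquad H_j=\sum_{i\ge j}v_i\ell_i .
\]
Then there is an admissible $F$ such that:
\begin{enumerate}
\item[(a)] $\min F=0$, $\argmin F=\{0\}\times(-\infty,0]$, $F(0,z_1)\le H_1$, and
$F(y,z)\ge H_j/2$ whenever $z\ge z_j$.
\item[(b)] If $z\in[z_{j+1},z_j]$, then $\|\nabla F\|\ge v_j/2$ and
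$F\le H_j+\frac38L\|y\|^2$. If $z\ge z_1$, then $\|\nabla F\|\ge v_1$. If $z\le0$, then
$F=\frac14L\|y\|^2$.
\item[(c)] If $12Av_j\le\sigma$, then every run from $(0,z_1)$ with $z^T<z_{j+1}$ has
$z^u\in(z_{j+1},z_j)$ for at least $c_1Q(v_j)$ times $u<T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth function $\omega$ with compact support in $(0,1)$ and $\omega'\le-61$ on
$[\frac13,\frac23]$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ that equals $0$ on $[0,\frac12]$
and $1$ on $[1,\infty)$. Let $U(y,z)=\chi(\|y\|)\,\omega(z)$. There is a constant $C_0\ge1$,
independent of $d$, that bounds $|U|$, $\|\nabla U\|$, the operator norm of $\nabla^2U$, and
$|\chi'(s)\omega(z)/s|$. Set $A=32C_0$.

Let $h$ vanish on $(-\infty,0]$. Let $h'$ be affine on each $[z_{j+1},z_j]$ with
$h'(z_j)=v_j$, and let $h'=v_1$ on $[z_1,\infty)$. Define
\[
F(y,z)=\frac L4\|y\|^2+h(z)+\sum_{j\ge1}W_j(y,z),\qquad
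W_j(y,z)=v_j\ell_j\,U\Big(\frac y{\ell_j},\frac{z-z_{j+1}}{\ell_j}\Big).
\]

\emph{Admissibility.} The $W_j$ have disjoint supports, and
$\|\nabla^2W_j\|\le C_0v_j/\ell_j=L/32$. Both $W_j$ and $\nabla W_j$ tend to zero uniformly
as $j\to\infty$. Hence $\sum_jW_j$ is $(L/32)$-smooth on $\R^d$. The function $h$ is
$(L/64)$-smooth, so $F$ is $L$-smooth. Moreover $\nabla_yF=\lambda y$ with
$|\lambda-L/2|\le L/32$. On the support of $W_j$ we have $\|y\|\ge\ell_j/2$, and therefore
$|W_j|\le L\ell_j^2/32\le L\|y\|^2/8$. This gives
\begin{equation}\label{eq:sandwich}
h(z)+\tfrac18L\|y\|^2\le F(y,z)\le h(z)+\tfrac38L\|y\|^2 .
\end{equation}

\emph{Parts (a) and (b).} On $[z_{j+1},z_j]$ we have $v_j/2\le h'\le v_j$, so
$H_j/2\le h(z_j)\le H_j$. Together with \eqref{eq:sandwich}, this proves the claims about
values. Let $z\in[z_{j+1},z_j]$. If $\|y\|\le\ell_j/2$, then $\partial_zF=h'\ge v_j/2$.
Otherwise $\|\nabla_yF\|\ge L\ell_j/8\ge v_j/2$. For $z\ge z_1$ and for $z\le0$ all $W_j$
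vanish, and the claims are immediate.

\emph{Part (c).} On the middle third of $[z_{j+1},z_j]$ we have
$\partial_zF\le v_j-61v_j\,\chi(\|y\|/\ell_j)$. Also $8v_j\le L\ell_j/3$ and
$12L\ell_j=12Av_j\le\sigma$. So the middle third is a gate with slope $v_j$ and radius
$\ell_j$. By Proposition~\ref{prop:gate} and \eqref{eq:Qscale}, it contains at least
$c_0(A/3)Q(Av_j)\ge c_0Q(v_j)/(3A)$ of the $z^u$.
\end{proof}

Constant slopes give the bound for general smooth problems.

\begin{theorem}\label{thm:smooth}
There is an absolute constant $c>0$ with the following property. For all $\Delta>0$ and
$0<\varepsilon\le c\min\{\sigma,\sqrt{L\Delta}\}$, there is a problem with
$f(x^0)-f^*\le\Delta$ on which every run satisfies
\[
\|\nabla f(x)\|\ge\varepsilon\quad\text{for all }x\in\conv\{x^0,\dots,x^T\},
\qquad\text{whenever}\quad T<c\,\frac{L\Delta}{\varepsilon^2}\,Q(\varepsilon).
\]
\end{theorem}

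\begin{proof}
Let $J=\lfloor L\Delta/(6A\varepsilon^2)\rfloor$. For small $c$ we have $J\ge1$ and
$24A\varepsilon\le\sigma$. Apply Lemma~\ref{lem:chain} with $v_j=2\varepsilon$ for $j\le J$
and $v_{j+1}=v_j/2$ for $j\ge J$, and start at $(0,z_1)$. Then
\[
f(x^0)-f^*\le H_1=\frac{A\varepsilon^2}{L}\Big(4J+\frac43\Big)\le\Delta .
\]
By part (b), $\|\nabla f\|\ge\varepsilon$ on the half-space $\{z\ge z_{J+1}\}$. By part (c), a
run needs at least $Jc_1Q(2\varepsilon)\ge Jc_1Q(\varepsilon)/4$ steps to leave this
half-space.
\end{proof}

For the KL class we let the slope decrease as a power of the remaining gap. The resulting
problem does not depend on the target accuracy.

\begin{theorem}\label{thm:KL}
There is an absolute constant $c>0$ with the following property. Let $\theta\in[\frac12,1)$
and $\nu^2\Delta^{2\theta-1}\le cL$. Then there is a problem satisfying
$\mathrm{KL}(\theta,\nu,\Delta)$ and $f(x^0)-f^*\le\Delta$ for which the following holds. Let
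$0<\delta\le\Delta/16$ and $\varepsilon:=\nu\delta^\theta\le c\sigma$, and let
\[
T<c\,\frac{L\delta}{\varepsilon^2}\,Q(\varepsilon).
\]
Then, for every run and every $x\in\conv\{x^0,\dots,x^T\}$,
\[
f(x)-f^*\ge\delta\qquad\text{and}\qquad\dist(x,\argmin f)\ge\frac{\delta^{1-\theta}}{4\nu}.
\]
\end{theorem}

\begin{proof}
Take $c\le1/(768A)$. Define
\[
H_1=\Delta,\qquad v_j=4\nu H_j^\theta,\qquad H_{j+1}=H_j-Av_j^2/L .
\]
The assumption on $\nu$ gives $H_j/2\le H_{j+1}<H_j$. Hence $H_j\downarrow0$ and
$v_j/2\le v_{j+1}\le v_j$. The $v_j$ are summable, because $\theta<1$ and
\[
\frac{Av_j}{L}=\frac{H_j-H_{j+1}}{v_j}\le\frac1{4\nu}\int_{H_{j+1}}^{H_j}s^{-\theta}\,ds .
\]
So Lemma~\ref{lem:chain} applies, and its numbers $H_j$ coincide with ours. We start at
$(0,z_1)$.

\emph{The KL inequality.} For $z\ge z_1$ it follows from $\|\nabla F\|\ge4\nu\Delta^\theta$.
For $z<z_1$, Lemma~\ref{lem:chain}(b) leaves two cases. In the first, $z\in[z_{j+1},z_j]$ and
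$F\le2H_j$. Then $\|\nabla F\|\ge2\nu H_j^\theta\ge\nu F^\theta$. In the second,
$F\le\frac34L\|y\|^2$. Then
\[
\|\nabla F\|^2\ge\frac{L^2\|y\|^2}{16}\ge\frac{LF}{12}\ge\nu^2\Delta^{2\theta-1}F
\ge\nu^2\min\{F,\Delta\}^{2\theta}.
\]

\emph{The lower bound.} The indices $j$ with $4\delta\le H_j\le16\delta$ form a nonempty
interval $\{j_0,\dots,j_1\}$. We have $H_{j_0}\ge8\delta$ and $2\delta\le H_{j_1+1}<4\delta$.
For these indices $v_j\le64\varepsilon$, so $12Av_j\le\sigma$. The decrements $Av_j^2/L$ over
these indices sum to more than $4\delta$. Hence there are at least
$L\delta/(1024A\varepsilon^2)$ such indices. By Lemma~\ref{lem:chain}(c), a run needs at least
\[
\frac{L\delta}{1024A\varepsilon^2}\;c_1Q(64\varepsilon)
\ge c\,\frac{L\delta}{\varepsilon^2}\,Q(\varepsilon)
\]
steps to leave the half-space $\{z\ge z_{j_1+1}\}$, provided $c$ is small. On this half-space
$F\ge H_{j_1+1}/2\ge\delta$, and the distance to $\argmin F$ is at least
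\[
z_{j_1+1}\ge\frac{H_{j_1+1}}{v_{j_1+1}}\ge\frac{\delta^{1-\theta}}{4\nu}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:KL}
For the problem of Theorem~\ref{thm:KL} there is $t_0$ such that, for every run and every
$t\ge t_0$,
\[
f(x^t)-f^*\ge c\Big(\frac{L\sigma\sqrt M}{\nu^3\,t}\Big)^{\frac1{3\theta-1}},\qquad
\dist(x^t,\argmin f)\ge\frac c\nu\Big(\frac{L\sigma\sqrt M}{\nu^3\,t}\Big)^{\frac{1-\theta}{3\theta-1}}.
\]
\end{corollary}

\begin{proof}
With $c$ from Theorem~\ref{thm:KL}, define $\delta$ by
$2t=cL\sigma\sqrt M\,\nu^{-3}\delta^{1-3\theta}$. For large $t$ the conditions on $\delta$
hold and $Q(\varepsilon)=\sigma\sqrt M/\varepsilon$. Apply the theorem with $T=t$. Both
exponents are at most $2$, so the constants remain absolute.
\end{proof}

Every stationary point of this problem is a minimizer. Hence Corollary~\ref{cor:KL} also
bounds $\|x^t-x^*\|$ from below for any stationary limit $x^*$. With $t=NK$, the exponent is
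exactly that of \eqref{eq:LMQ}.

\subsection{Lower Bounds for Convex Problems}
A convex function cannot oscillate. We replace the oscillations by a penalty for leaving a
narrow cone, which produces a gate at every small scale.

\begin{theorem}\label{thm:sc}
There is an absolute constant $c>0$ with the following property. Let $0<\mu\le L/16$ and
$D>0$. Then there is a problem with $\mu$-strongly convex components and $\|x^0-x^*\|=D$ for
which the following holds. Let $0<\delta\le\min\{\mu D^2/9,\ c\sigma^2/L\}$, and let
\[
T<c\,\frac L\mu\,Q\big(\sqrt{L\delta}\big).
\]
Then, for every run and every $x\in\conv\{x^0,\dots,x^T\}$,
\[
f(x)-f^*\ge\frac\mu2\|x-x^*\|^2\ge\delta .
\]
\end{theorem}

\begin{proof}
Let $a=2\sqrt{\mu/L}\le\frac12$ and $\mathcal K=\{(y,z):\|y\|\le az\}$. Define
\begin{equation}\label{eq:cone}
F(y,z)=\frac\mu2z^2+\frac L8\|y\|^2+\frac{(1+a^2)L}{8}\dist^2\big((y,z),\mathcal K\big),
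\qquad x^0=(0,D).
\end{equation}
The function $\frac12\dist^2(\cdot,\mathcal K)$ is convex and $1$-smooth. Hence $F$ is
$\mu$-strongly convex and $(9L/16)$-smooth, and $x^*=0$. The projection onto $\mathcal K$
multiplies $y$ by a number in $[0,1]$, so $F$ is admissible.

For $z\ge0$ the distance to $\mathcal K$ is $(\|y\|-az)_+/\sqrt{1+a^2}$. Since $La/4=\mu/a$,
\[
\partial_zF(y,z)=\mu z-\frac\mu a\,\big(\|y\|-az\big)_+\qquad(z>0).
\]
Let $\zeta=\sqrt{2\delta/\mu}$, so that $2\zeta<D$. Put $v=2\mu\zeta$ and $r=124a\zeta$. For
$z\in[\zeta,2\zeta]$ we have $\partial_zF\le v$. If in addition $\|y\|>r$, then
$\partial_zF\le2\mu\zeta-122\mu\zeta=-60v$. Moreover $8v\le L\zeta$, and
$Lr=248\sqrt{2L\delta}\le\sigma/12$ for small $c$. So $[\zeta,2\zeta]$ is a gate.

By Proposition~\ref{prop:gate}, a run needs at least $c_0(L/2\mu)\,Q(248\sqrt{2L\delta})$ steps
to leave the half-space $\{z\ge\zeta\}$. On this half-space $\frac\mu2\|x\|^2\ge\delta$. The
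claim follows from \eqref{eq:Qscale}.
\end{proof}

In particular, let $d\ge N$ and $D\ge\sigma/\sqrt{\mu L}$. Then every run on this problem
satisfies
\[
f(x^{NK})-f^*\ge c\,\frac{L\sigma^2}{\mu^2NK^2}\qquad\text{for all integers }K\ge L/\mu .
\]

\begin{corollary}\label{cor:convex}
Let $0<\delta\le c\min\{LD^2,\sigma^2/L\}$. There is a problem with convex components and
$\|x^0-x^*\|=D$ on which every run satisfies $f-f^*\ge\delta$ on $\conv\{x^0,\dots,x^T\}$
whenever $T<c\,(LD^2/\delta)\,Q(\sqrt{L\delta})$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:sc} with $\mu=9\delta/D^2$.
\end{proof}

\subsection{Matching Upper Bounds}
We first define an \emph{epoch of length $\alpha$} from a point $x$. Choose indices
$i_1,\dots,i_n$ and weights $w_j\ge0$ with
\begin{equation}\label{eq:weights}
n\le3M,\qquad w_j\le\frac1M,\qquad\sum_jw_j=1,\qquad\sum_jw_j\nabla f_{i_j}(x)=\nabla f(x).
\end{equation}
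Then take the $n$ steps with index $i_j$ and step size $\alpha w_j$, in uniformly random
order.

If $N\le d$, we use every index once with weight $1/N$. This is an epoch of \RR. If $N>d$,
Carath\'eodory's theorem writes $\nabla f(x)$ as a convex combination of at most $d+1$
component gradients. Splitting each weight $w$ into $\lceil dw\rceil$ equal parts gives
\eqref{eq:weights} with $n\le2d+1$. Such subsamples were used for optimization in \cite{COA}.
Finding one requires all component gradients at $x$. We use it only to show that the
dependence of our lower bounds on $d$ is exact.

The following is a weighted form of the standard descent estimate for \RR{} \cite{MKR,LMQ}. It
is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:epoch}
Under Assumption~\ref{ass}, an epoch of length $\alpha\le1/(4L)$ from $x$ ends at a point
$x^+$ with
\[
\E f(x^+)\le f(x)-\frac\alpha4\|\nabla f(x)\|^2+\frac{2\alpha^3L^2\sigma^2}{3M}.
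\]
\end{lemma}

\begin{theorem}\label{thm:upper}
Consider any problem with $f(x^0)-f^*\le\Delta$.
\begin{enumerate}
\item[(a)] Let $0<\varepsilon\le\sigma$. There is a randomized run that reaches
$\|\nabla f\|<\varepsilon$ within $60(L\Delta/\varepsilon^2)\,Q(\varepsilon)$ steps in
expectation. If $N\le\min\{d,\sigma^2/\varepsilon^2\}$, this run is \RR{} with a constant
step size.
\item[(b)] Suppose that $\mathrm{KL}(\theta,\nu,\Delta)$ holds with $\nu\Delta^\theta\le\sigma$.
Let $0<\delta\le\Delta$ and $\varepsilon=\nu\delta^\theta$. There is a randomized run that
reaches $f-f^*<\delta$ within $C(L\delta/\varepsilon^2)\,Q(\varepsilon)$ steps in expectation.
If $N\le\min\{d,\sigma^2/(\nu\Delta^\theta)^2\}$, this run is \RR{} with a step size that is
reduced each time the gap falls below the next dyadic level.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Suppose first that $\sqrt M\le\sigma/\varepsilon$. Use epochs of length
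$\alpha=\varepsilon\sqrt M/(4L\sigma)$. By Lemma~\ref{lem:epoch}, an epoch that starts with
$\|\nabla f\|\ge\varepsilon$ decreases $f$ by at least $\alpha\varepsilon^2/5$ in conditional
expectation. Since $f\ge f^*$, the expected number of epochs until $\|\nabla f\|<\varepsilon$
is at most $5\Delta/(\alpha\varepsilon^2)$. Each epoch has at most $3M$ steps, which gives the
bound.

If $\sqrt M>\sigma/\varepsilon$, use SGD with $\eta=\varepsilon^2/(2L\sigma^2)$. One step gives
$\E f(x^+)\le f(x)-\frac\eta2\|\nabla f(x)\|^2+\frac12L\eta^2\sigma^2$. This is a decrease of
at least $\eta\varepsilon^2/4$ while $\|\nabla f\|\ge\varepsilon$. The expected number of
steps is therefore at most $8L\Delta\sigma^2/\varepsilon^4$.

(b) Let $\delta_k=2^k\delta$ and $\varepsilon_k=\nu\delta_k^\theta$, for all $k\ge0$ with
$\delta_k\le\Delta$. We treat these $k$ in decreasing order. Stage $k$ starts with a gap below
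$2\delta_k$ and applies the method of (a) with $\varepsilon_k$ until the gap is below
$\delta_k$. Until then $\|\nabla f\|\ge\varepsilon_k$. By the argument for (a), the stage takes
at most $120(L\delta_k/\varepsilon_k^2)\,Q(\varepsilon_k)$ steps in expectation. Since
$\theta\ge\frac12$, we have $\delta_k/\varepsilon_k^2\le\delta/\varepsilon^2$, and
\eqref{eq:Qscale} gives $Q(\varepsilon_k)\le2^{-k/2}Q(\varepsilon)$. Summing over $k$ proves
the claim.
\end{proof}

For the convex classes we quote Mishchenko, Khaled, and Richt\'arik
\cite[Theorems 1 and 3, Proposition 1]{MKR}. Let \RR{} run for $T=NK$ steps with constant step
size $\eta$. If the components are convex and $\eta\le1/(\sqrt2LN)$, then the average $\hat x$
of the end-of-epoch iterates satisfies
\[
\E f(\hat x)-f^*\le\frac{D^2}{2\eta T}+\frac{\eta^2LN\sigma^2}{4}.
\]
If the components are $\mu$-strongly convex and $\eta\le1/L$, then
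\[
\E\|x^T-x^*\|^2\le(1-\eta\mu)^TD^2+\frac{\eta^2LN\sigma^2}{2\mu}.
\]
Let $d\ge N$ and $\delta\le\sigma^2/(LN)$, and take $\eta=\sqrt{\delta/(2LN)}/\sigma$. The first
bound then matches Corollary~\ref{cor:convex} up to a constant. The second gives
$\frac\mu2\E\|x^T-x^*\|^2<\delta$ after a number of steps that matches Theorem~\ref{thm:sc} up
to a factor $\mathcal O(\log(\mu D^2/\delta))$.

\section{The Lower Bound Framework and the Proximal Point Method}

\subsection{The Framework and Three Consequences}\label{sec:framework}
The lower bounds rest on three steps.
\begin{enumerate}
\item[(A)] \textbf{No short cancellations.} A nonnegative combination of few noise vectors
cannot be small.
\item[(B)] \textbf{A budget.} Step size spent inside a thin tube is controlled by step size
spent outside it.
\item[(C)] \textbf{Gates.} The objective turns step size spent outside the tube into lost
progress.
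\end{enumerate}
Since the choice of indices enters only through (A), the argument extends easily.

\smallskip
\textbf{Mini-batches.} Let $d\ge N$. Suppose that each step averages the gradients of $B$
distinct, freely chosen components, where $B\le N/2$ is fixed. With the vectors of
Lemma~\ref{lem:spread}, each batch average has squared norm $\sigma^2(1/B-1/N)$. A combination
of $m$ batch averages involves at most $mB$ of the $g_i$. So the batch averages are
$(\sigma/\sqrt B,N/B)$-spread. This replaces $Q$ by $Q/B$ in all lower bounds. For
$\varepsilon\le c\sigma/\sqrt B$, the bounds on the number of component gradients are therefore
unchanged.

\smallskip
\textbf{Longer steps.} Suppose that step sizes up to $\bar\eta>1/L$ are allowed. A
$(1/\bar\eta)$-smooth function is $L$-smooth, so all lower bounds hold with $L$ replaced by
$1/\bar\eta$. Their dependence on $N$, $d$, and the accuracy is the same. In the strongly convex
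case this covers step sizes as large as $1/(16\mu)$.

\smallskip
\textbf{Arbitrary outputs.} Our theorems cover all averages of the iterates. For strongly
convex problems, extrapolation and bias correction do not help either.

\begin{corollary}
Let $\mu,D,\delta,T$ be as in Theorem~\ref{thm:sc}. Suppose that a possibly randomized method
computes its indices, its step sizes, and an output $\hat x$ from the values and gradients of
the components at the iterates $x^0,\dots,x^T$ visited so far. Then there is a problem with
$\mu$-strongly convex components and $\|x^0-x^*\|\le D$ on which $f(\hat x)-f^*\ge\delta/16$
with probability at least $\frac12$.
\end{corollary}

\begin{proof}
Compare $F$ from \eqref{eq:cone} with $\tilde F=F+\frac\mu2(\zeta-z)_+^2$, where
$\zeta=\sqrt{2\delta/\mu}$. The function $\tilde F$ is $L$-smooth and $\mu$-strongly convex,
and its minimizer is $(0,\zeta/2)$. The two functions and their gradients agree on
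$\{z\ge\zeta\}$, and no run on $F$ leaves this set by time $T$. So $\hat x$ has the same law
for both problems. It is always at distance at least $\zeta/4$ from one of the two minimizers.
Finally, $\frac\mu2(\zeta/4)^2=\delta/16$.
\end{proof}

\subsection{The Incremental Proximal Point Method}
A \emph{proximal run} is a sequence with
\[
x^{t+1}=x^t-\eta_t\nabla f_{i_t}(x^{t+1}),\qquad\eta_t\in[0,1/L],
\]
again with arbitrary indices and step sizes. This includes the incremental proximal method
\cite{Ber} and its reshuffled version, for which \cite{LMQ} also proves the rate
\eqref{eq:LMQ}.

\begin{theorem}
Proposition~\ref{prop:gate} holds for proximal runs. Consequently, so do
Theorems~\ref{thm:smooth}, \ref{thm:KL}, and~\ref{thm:sc} and Corollaries~\ref{cor:KL}
and~\ref{cor:convex}.
\end{theorem}

\begin{proof}
Let $\lambda_t=\lambda(x^{t+1})$ and $\eta_t'=\eta_t/(1+\eta_t\lambda_t)\in[\eta_t/2,\eta_t]$.
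Then $y^t$ satisfies the recursion in \eqref{eq:dyn} with $\eta'_t$ in place of $\eta_t$. So
Lemma~\ref{lem:return} holds for the $\eta'_t$.

We now call \emph{step} $u$ inner if the time $u+1$ is inner, and we form $\Sin$ and $\Sout$
from the $\eta'_u$ accordingly. We claim that \eqref{eq:mass} holds whenever the first time $s$
is inner. An inner step $u$ with $\eta'_u>12r/\sigma$ starts from a point with
$\|y^u\|-r>\eta'_u\sigma/6$. The steps leading to that point from the previous inner time are
outer, and their step sizes sum to at least $\eta'_u/30$. These sets of outer steps are
disjoint. In a block with first inner step $p$ and last inner step $q$,
Lemma~\ref{lem:return}(b) controls the steps $p+1,\dots,q$. Step $p$ is either counted already
or has $\eta'_p\le12r/\sigma$. This proves the claim.

We have $z^u=z^{u+1}+\eta_u\partial_zF(y^{u+1},z^{u+1})$, and the map
$z\mapsto z+\eta_u\partial_zF(y^{u+1},z)$ is nondecreasing. Hence, for every $b'\in[b,b+\ell]$,
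\begin{equation}\label{eq:nojump}
z^{u+1}\le b'\quad\Longrightarrow\quad z^u\le b'+\ell/8 .
\end{equation}
Define $s$ and $t$ as in the proof of Proposition~\ref{prop:gate}. By \eqref{eq:nojump},
$z^{t-1}\le b+\ell/8$, the points $z^s,\dots,z^{t-1}$ lie in the gate, and $z^s>b+7\ell/8$.

An outer step that ends in the gate does not decrease $z$. So there is a first inner time
$s'\in\{s,\dots,t-1\}$, and $z^{s'}\ge z^s-\ell/8$. With $k=\lceil(t-1-s')/m\rceil$, the claim
gives
\[
\tfrac58\ell\le z^{s'}-z^{t-1}\le v\,(2\Sin-60\,\Sout)\le48\,k\,v\,\frac{r\sqrt m}{\sigma}.
\]
Thus $k\ge5\ell\sigma/(384vr\sqrt m)\ge\frac54$, and so $k\ge2$. As before,
$t-1-s'\ge km/2\ge c_0(L\ell/v)\,Q(Lr)$. The remaining results use the update rule only through
Proposition~\ref{prop:gate}.
\end{proof}

\section{Conclusion}
When the dimension is at least the number of components and high accuracy is required, no
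order of the data and no step size rule in Algorithm~\ref{alg} improves on the worst-case rate
of random reshuffling. This holds for smooth, KL, convex, and strongly convex problems, in the
last case up to a logarithm. A faster method must leave this class, as variance reduction
does, or must use more structure.

Some cases remain open. We do not treat negative or unbounded step sizes, momentum, or
preconditioning. For the convex classes with $d<N$ we prove only the lower bound. Our problems
do not have uniformly Lipschitz Hessians, and the problem of Theorem~\ref{thm:KL} is not
semialgebraic. The optimal rates for such smaller classes may be different.

\appendix
\section{Proof of Lemma~\ref{lem:epoch}}\label{app}
\begin{proof}
Number the steps in the order in which they are taken, and let $x_0=x,x_1,\dots,x_n=x^+$ be
the resulting points. Put $g=\nabla f(x)$, $\xi_j=\nabla f_{i_j}(x)-g$, and
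$e_j=\nabla f_{i_j}(x_{j-1})-\nabla f_{i_j}(x)$. Define
\[
V=\sum_jw_j\|x_{j-1}-x\|^2,\qquad\Xi=\sum_jw_j\Big\|\sum_{l<j}w_l\xi_l\Big\|^2 .
\]
We have $x_{j-1}-x=-\alpha\sum_{l<j}w_l(g+\xi_l+e_l)$ and $\sum_lw_l\|e_l\|^2\le L^2V$. Hence
$V\le3\alpha^2(\|g\|^2+\Xi+L^2V)$. Since $\alpha L\le\frac14$, this gives
$V\le4\alpha^2(\|g\|^2+\Xi)$.

By \eqref{eq:weights}, $x^+=x-\alpha(g+e)$, where $e=\sum_jw_je_j$ and $\|e\|^2\le L^2V$. The
$L$-smoothness of $f$ and $\alpha L\le\frac14$ give
\[
f(x^+)\le f(x)-\frac\alpha2\|g\|^2+\frac\alpha2\|e\|^2
\le f(x)-\frac\alpha4\|g\|^2+2\alpha^3L^2\,\Xi .
\]

It remains to show that $\E\,\Xi\le\sigma^2/(3M)$. Return to a fixed labeling of the steps, and
put $a_l=w_l\xi_l$, so that $\sum_la_l=0$. Fix a label $j$. Any other step precedes $j$ with
probability $\frac12$, and any two others both precede it with probability $\frac13$. Therefore
\[
\E\Big\|\sum_{l\text{ before }j}a_l\Big\|^2
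=\frac16\sum_{l\ne j}\|a_l\|^2+\frac13\Big\|\sum_{l\ne j}a_l\Big\|^2
\le\frac13\sum_l\|a_l\|^2\le\frac{\sigma^2}{3M}.
\]
Averaging over $j$ with the weights $w_j$ completes the proof.
\end{proof}

\end{document}
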